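\documentclass[11pt,a4paper]{article}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CR}[1]{\ensuremath{\textsf{\textup{cr}}(#1)}}
\newcommand{\RCR}[1]{\ensuremath{\overline{\textsf{\textup{cr}}}(#1)}}
\newcommand{\SQ}[1]{\ensuremath{\textsf{\textup{ssqd}}(#1)}}
\newcommand{\avg}[1]{\langle g\rangle_{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\title{\bf Rectilinear Crossing Number of Graphs with\\ Given Crossing Number and Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

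\begin{document}
\maketitle

\begin{abstract}
The crossing number $\CR{G}$ is the least number of crossings with which a graph $G$ can be drawn in the plane. Requiring straight edges gives the rectilinear crossing number $\RCR{G}$. We study how many crossings this requirement can cost.

There are graphs with crossing number $4$ and arbitrarily large rectilinear crossing number (Bienstock and Dean, 1993), so a second parameter is needed. Every $n$-vertex graph satisfies $\RCR{G}\in O((\CR{G}+\sum_v\deg(v)^2)\cdot\log n)$ (Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o, 2003). That bound is obtained with the vertices in convex position, where the logarithmic factor is unavoidable. It has remained open whether the factor is needed for general straight-line drawings, even when the degree is bounded.

We show that it is not. Every graph $G$ satisfies
\[\RCR{G}\in O\Big(\CR{G}+\sum_{v\in V(G)}\deg(v)^2\Big),\]
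and the linear dependence on each of the two terms is optimal. Consequently, the two crossing numbers are within an absolute constant factor of each other for all regular graphs of degree at least $7$. Moreover, a family of graphs of bounded degree has linear rectilinear crossing number if and only if it has linear crossing number.

The proof builds on the way Dujmovi\'c and La Rose (2024) perform clique-sums on straight-line drawings. We apply their construction to cuts of unbounded size, which we find using a circle packing and a maximal inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite, simple and undirected, and we say \emph{multigraph} when parallel edges are permitted. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and $\Delta(G)$ for its maximum degree. The sum of the squared degrees is denoted by
\[\SQ{G}:=\sum_{v\in V(G)}\deg(v)^2\leq 2\cdot\Delta(G)\cdot\|G\|.\]
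The \emph{crossing number} $\CR{G}$ is the least number of crossings in a drawing\footnote{In a \emph{drawing}, vertices are distinct points of the plane, and each edge is a simple arc that joins its endpoints and avoids all other vertices. A \emph{crossing} is a common interior point of two edges. No point is interior to three edges. A drawing is \emph{rectilinear} if its edges are line-segments. A rectilinear drawing is \emph{convex} if its vertices are the corners of a convex polygon.} of $G$. The \emph{rectilinear crossing number} $\RCR{G}$ is the least number of crossings in a rectilinear drawing of $G$. Schaefer's survey \cite{Schaefer} covers the large literature on both.

Clearly $\CR{G}\leq\RCR{G}$. A basic problem about these parameters is to find the best inequality in the other direction. F\'ary \cite{Fary} and Wagner \cite{Wagner} showed that $\CR{G}=0$ implies $\RCR{G}=0$. However, as few as four crossings can be arbitrarily expensive to straighten.

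\begin{thm}[\cite{BD93}]\label{thm:BD93}
For every integer $m$ there is a graph $G$ with $\CR{G}=4$ and $\RCR{G}\geq m$.
\end{thm}

These examples, due to Bienstock and Dean, have vertices of large degree. The same authors showed that this is necessary (see \cite{Schaefer} for related bounds).

\begin{thm}[\cite{BD92}]\label{thm:BD92}
Every graph $G$ satisfies $\RCR{G}\in O(\Delta(G)\cdot\CR{G}^2)$.
\end{thm}

Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o came within a logarithmic factor of a linear bound.

\begin{thm}[\cite{SSSV03,SSSV04}]\label{thm:SSSV}
Every graph $G$ has a convex drawing with $O((\CR{G}+\SQ{G})\cdot\log|G|)$ crossings. In particular,
\[\RCR{G}\in O\big((\CR{G}+\SQ{G})\cdot\log|G|\big).\]
\end{thm}

They also proved that every convex drawing of the $n$-vertex square grid has $\Omega(n\log n)$ crossings. Convex drawings therefore cannot remove the logarithm. Their work leaves open whether other rectilinear drawings can.

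To our knowledge, the logarithm has so far been avoided only for graphs with special structure. Say that a family of graphs has \emph{linear} (rectilinear) crossing number if that parameter is $O(|G|)$ on the family. Among graphs of bounded degree, linear rectilinear crossing number was established for bounded treewidth by Wood and Telle \cite{WT}, and for $K_{3,3}$-minor-free graphs by Dujmovi\'c, Kawarabayashi, Mohar and Wood \cite{DKMW}. Dujmovi\'c and La Rose found a common generalisation.

\begin{thm}[\cite{DL}]\label{thm:DL}
If $\CR{H}\leq 1$, then there is a constant $c_H$ such that $\RCR{G}\leq c_H\cdot\Delta(G)\cdot|G|$ for all $H$-minor-free graphs $G$.
\end{thm}

Their proof splits $G$ along clique-sums into a tree of pieces. Each piece is drawn with one dummy vertex for each of its children. The drawing of the child is then shrunk into a small disk around that dummy vertex. We show that this idea applies to all graphs, with no structural assumption, and that it removes the logarithm from the rectilinear bound in Theorem~\ref{thm:SSSV}. Our main result is as follows.

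\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that every graph $G$ satisfies
\[\RCR{G}\leq c\cdot\Big(\CR{G}+\sum_{v\in V(G)}\deg(v)^2\Big).\]
\end{thm}

Neither term can be replaced by a sublinear function of itself. For the first term, note that $\RCR{K_n}\geq\CR{K_n}\in\Theta(n^4)$ while $\SQ{K_n}<n^3$. For the second, fix any $c$, and use Theorem~\ref{thm:BD93} to choose a graph $B$ with $\CR{B}=4$ and $\RCR{B}\geq 4c+1$. If $G$ consists of $t$ disjoint copies of $B$, then
\begin{equation}\label{eq:tight}
\RCR{G}-c\cdot\CR{G}\geq t=\SQ{G}/\SQ{B}.
\end{equation}

The second term can often be absorbed into the first. By the crossing lemma \cite{ACNS,Leighton}, a graph $G$ of average degree $d\geq 6+\epsilon$ has $\CR{G}\geq a_\epsilon\cdot d^2\cdot\|G\|$, where $a_\epsilon>0$ depends only on $\epsilon>0$. Since $\SQ{G}\leq 2\cdot\Delta(G)\cdot\|G\|$, we obtain the following.

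\begin{cor}\label{cor:dense}
For every $\epsilon>0$ there is a constant $c_\epsilon$ such that every graph $G$ of average degree $d\geq 6+\epsilon$ satisfies
\[\RCR{G}\leq c_\epsilon\cdot\Big(1+\frac{\Delta(G)}{d^2}\Big)\cdot\CR{G}.\]
\end{cor}

For these graphs, the quadratic bound of Theorem~\ref{thm:BD92} thus becomes linear. Furthermore, one absolute constant bounds $\RCR{G}/\CR{G}$ whenever $d\geq 7$ and $\Delta(G)\leq d^2$. This covers all regular graphs of degree at least $7$, and all graphs with $d\geq\max\{7,\sqrt{|G|}\}$.

Graphs of bounded degree have $\SQ{G}\in O(|G|)$, which gives a second consequence of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:linear}
A family of graphs of bounded degree has linear rectilinear crossing number if and only if it has linear crossing number.
\end{cor}

Section~\ref{sec:prelim} collects the geometric tools that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists the questions that remain.

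\section{Preliminaries}\label{sec:prelim}

From now on, all constants hidden by $O(\cdot)$ are absolute. Squares and disks are closed unless we say otherwise. A finite set of points is in \emph{general position} if no three of its points are collinear and no three segments spanned by it have a common interior point.

\subsection{Multigraphs}

Multigraphs have no loops, and degrees count parallel edges with multiplicity. The crossing number of a multigraph is defined as for graphs, with parallel edges drawn as separate arcs.

For straight edges we adopt the convention of \cite{DL}. A \emph{rectilinear drawing} of a multigraph $G$ places the vertices in general position and draws every edge as a segment, so parallel edges coincide. Two edges \emph{cross} if their segments intersect and they have no common endpoint. The least possible number of crossing pairs is $\RCR{G}$. For graphs this agrees with the earlier definition. We say that two edges \emph{meet} if their segments intersect at all. Thus adjacent edges meet but do not cross.

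\subsection{Dyadic Squares and Tilings}

We write $\ell(Q)$ for the side length of a square $Q$ and $\partial Q$ for its boundary. Halving $Q$ in both directions gives its four \emph{quarters}, of which $Q$ is the \emph{parent}. Given a square $Q_0$ of side $1$, the \emph{dyadic squares} are $Q_0$ and all squares obtained from it by repeatedly taking quarters. Two dyadic squares are either nested or have disjoint interiors.

A \emph{tiling} of a dyadic square $Q$ is a finite set of dyadic squares, called \emph{tiles}, with disjoint interiors and with union $Q$. Two distinct tiles \emph{touch} if they intersect, possibly only at a corner. A tiling is \emph{balanced} if the sides of any two touching tiles differ by a factor of at most $2$. Balanced tilings are familiar from mesh generation \cite{BEG}. We use them for the following property.

\begin{lem}\label{lem:segment}
Consider a balanced tiling of $Q$ and a segment $\sigma\subseteq Q$ of length $|\sigma|$. Let $\W$ be the set of tiles that intersect $\sigma$, and let $W_0\in\W$. Then
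\[\sum_{W\in\W}\ell(W)\leq 52\cdot\big(|\sigma|+\ell(W_0)\big).\]
\end{lem}

\begin{proof}
A tile $W$ is surrounded by twelve squares of side $\ell(W)/2$. By balance, each of them that lies in $Q$ is contained in a tile touching $W$, and each tile touching $W$ contains one of them. Hence $W$ touches at most $12$ tiles. Let $W^+$ be the set of points of $Q$ within distance $\ell(W)/4$ of $W$. A tile that intersects $W^+$ equals or touches $W$. It follows that each point of $Q$ lies in at most $13$ of the sets $W^+$.

If $W\in\W$ and $\sigma\not\subseteq W^+$, then $\sigma\cap W^+$ has length at least $\ell(W)/4$. Such tiles contribute at most $4\cdot 13\cdot|\sigma|$ to the sum. If $\sigma\subseteq W^+$, then $W$ equals or touches $W_0$. Such tiles contribute at most $13\cdot 2\cdot\ell(W_0)$.
\end{proof}

Let $g\colon\mathbb{R}^2\to[0,\infty)$ be a bounded Borel function. We denote by $\avg{Q}$ the average of $g$ over $Q$ with respect to area, and by $\avg{\partial Q}$ its average over $\partial Q$ with respect to length. For $x\in Q_0$, let
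\[g^*(x):=\sup\{\avg{\partial Q}: Q\text{ is a dyadic square containing }x\}.\]
This function can be much larger than $g$ if $g$ is concentrated along the boundaries of dyadic squares. The next lemma says that a suitable position of $Q_0$ prevents this.

\begin{lem}\label{lem:square}
Let $D$ be an open disk of radius $1/4$, let $F\subseteq D$ be finite, and suppose that $g$ vanishes outside $D$. Then there is a square $Q_0\supseteq D$ of side $1$ such that no point of $F$ lies on the boundary of a dyadic square, and
\[\int_{Q_0}(g^*)^2\in O\Big(\int g^2\Big).\]
\end{lem}

The proof, which translates and rotates $Q_0$ at random, is given in the appendix.

\subsection{Circle Packings}

A crossing-free drawing of a graph $P$ is \emph{packed} if there are disks $D_x$, $x\in V(P)$, with disjoint interiors, such that each vertex $x$ is the centre of $D_x$, and each edge $xy$ is a segment with $D_x$ tangent to $D_y$. We use Koebe's theorem in the following form.\footnote{The theorem is often stated for a triangulation with a prescribed outer face. Its embedding is unique, so the Jordan--Sch\"onflies theorem provides the homeomorphism. In general, add vertices and edges to obtain a triangulation, and discard the additional disks afterwards.} Its use for cutting planar graphs goes back to Miller, Teng, Thurston and Vavasis \cite{MTTV}.

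\begin{thm}[\cite{Koebe}, see also \cite{MT}]\label{thm:koebe}
Every crossing-free drawing of a graph is mapped to a packed drawing by some homeomorphism of the plane.
\end{thm}

Let $r_x$ be the radius of $D_x$, and let $2D_x$ be the concentric disk of radius $2r_x$. The \emph{density} of the packed drawing is the function
\[g:=\sum_{x\in V(P)}\frac{1}{r_x}\cdot\mathbf{1}_{2D_x}.\]

\begin{lem}\label{lem:density}
Let $g$ be the density of a packed drawing of a graph $P$ with $\Delta(P)\leq 4$. Then
\begin{enumerate}[(a)]
\item $\int g^2\in O(|P|)$, and
\item the boundary of any square $Q$ intersects at most $44+8\cdot\ell(Q)\cdot\avg{\partial Q}$ edges of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expand $g^2$ as a sum over ordered pairs of vertices. A pair $(x,y)$ with $r_x\leq r_y$ contributes at most $4\pi r_x/r_y$ to the integral, and it contributes nothing unless $2D_x$ intersects $2D_y$. Fix $x$ and an integer $j\geq 0$. If $2D_y$ intersects $2D_x$ and $2^jr_x\leq r_y<2^{j+1}r_x$, then all of $D_y$ is within distance $5r_y<10\cdot 2^jr_x$ of $x$. Comparing areas shows that there are at most $100$ such vertices $y$. Therefore
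\[\int g^2\leq 2\cdot|P|\cdot\sum_{j\geq 0}100\cdot 4\pi\cdot 2^{-j}\in O(|P|).\]

(b) Let $\ell:=\ell(Q)$. Each edge $xy$ lies in $D_x\cup D_y$, so the number of edges that intersect $\partial Q$ is at most four times the number of disks that do.

If such a disk has radius at least $\ell/2$, then it contains a disk of radius $\ell/2$ that lies in the square of side $3\ell$ concentric with $Q$. By area, at most $11$ disks are of this kind. If instead $r_x<\ell/2$ and $D_x$ intersects $\partial Q$, then $2D_x$ contains an arc of $\partial Q$ of length $2r_x$. So $x$ contributes at least $2$ to the integral of $g$ along $\partial Q$, which equals $4\ell\cdot\avg{\partial Q}$. Hence at most $2\ell\cdot\avg{\partial Q}$ disks are of the second kind.
\end{proof}

\section{Main Result}\label{sec:main}

We prove Theorem~\ref{thm:main} in the following more general form.

\begin{thm}\label{thm:multi}
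Every multigraph $G$ satisfies $\RCR{G}\in O(\CR{G}+\SQ{G})$.
\end{thm}

In this form, the exponent $2$ on the degrees is also optimal. Indeed, replacing each edge of the graph in \eqref{eq:tight} by $\mu$ parallel edges multiplies the degrees by $\mu$ and gives $\RCR{G}-c\cdot\CR{G}\geq t\mu^2$.

The following structure takes the place of the clique-sum decomposition used in \cite{DL}. A \emph{hierarchy} of a multigraph $G$ is a rooted tree whose nodes are non-empty subsets of $V(G)$, called \emph{clusters}. The root is $V(G)$ and the leaves are the singletons. Each non-leaf cluster has at least two children, and these partition it.

Let $X$ be a non-leaf cluster. Its \emph{piece} $G_X$ is the multigraph obtained from $G[X]$ by identifying each child of $X$ into one \emph{dummy vertex} and deleting the resulting loops. Each edge of $G$ survives in exactly one piece, namely that of the smallest cluster containing both its endpoints. Borrowing a term from \cite{DL}, we call an edge of $G$ an \emph{isthmus edge} of $X$ if it has exactly one endpoint in $X$.

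The proof has two steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item We show that rectilinear drawings of the pieces can be joined cheaply. In \cite{DL}, only $O(\Delta(G))$ edges enter a piece, so each of them may be allowed to cross every edge of that piece. Our clusters have too many isthmus edges for this. We require instead that every line intersects few edges of the piece.
\item We find a hierarchy whose pieces have such drawings. Recursive bisection does not suffice: on the $n$-vertex grid, the squared cut sizes add up to $\Theta(n)$ on each of $\Theta(\log n)$ levels. We therefore start a new piece only where the density of a circle packing passes the next power of two. The costs incurred at any one point of the plane then form a geometric series.
\end{enumerate}

Section~\ref{sec:join} carries out Step 1. For Step 2, we construct a sequence of tilings in Section~\ref{sec:tilings} and draw the resulting pieces in Section~\ref{sec:pieces}. Section~\ref{sec:proof} completes the proof.

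\subsection{Bound for Rectilinear Crossing Number Using Hierarchies}\label{sec:join}

A non-leaf cluster $X$ is \emph{$s$-tame} if it has at most $s$ isthmus edges, and $G_X$ has a rectilinear drawing in which
\begin{enumerate}[(T1)]
\item every line intersects at most $s$ edges, and
\item at most $s^2$ pairs of edges meet.
\end{enumerate}
The next theorem adapts the clique-sum theorem of Dujmovi\'c and La Rose \cite{DL}, which in turn builds on \cite{DKMW}. As in their theorem, there is no loss depending on the depth of the tree.

\begin{thm}\label{thm:join}
Suppose that a multigraph $G$ has a hierarchy in which each non-leaf cluster $X$ is $s_X$-tame. Then $\RCR{G}\leq 3\cdot\sum_X s_X^2$.
\end{thm}

\begin{proof}
For each non-leaf cluster $X$, take a drawing $\Gamma_X$ of $G_X$ that satisfies (T1) and (T2) and lies in the unit disk centred at the origin. Rotate these drawings about the origin so that, for $X\neq X'$, no line through two vertices of $\Gamma_X$ is parallel to a line through two vertices of $\Gamma_{X'}$. This can be done one drawing at a time, since only finitely many angles are forbidden. For a child $Y$ of $X$, let $p_Y$ be the position of its dummy vertex in $\Gamma_X$.

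\medskip\noindent\textbf{Constructing the drawing of $G$.}
Let $0<\epsilon<1/2$, and let $d(X)$ be the depth of $X$ in the hierarchy, the root having depth $0$. Define $o_{V(G)}:=0$, and $o_Y:=o_X+\epsilon^{d(X)}p_Y$ for each child $Y$ of $X$. Let $C_X$ be the disk with centre $o_X$ and radius $2\epsilon^{d(X)}$. Then $C_Y\subseteq C_X$ whenever $Y$ is a child of $X$. Place each vertex $v$ in $C_{\{v\}}$, with all vertices in general position, and draw the edges straight.

\begin{claim}\label{claim:small}
If $\epsilon$ is small enough, then the following hold for every non-leaf cluster $X$.
\begin{enumerate}[(a)]
\item The edges of $G_X$, as drawn in the drawing of $G$, satisfy \textup{(T1)} and \textup{(T2)} with $s=s_X$.
\item If an edge with an endpoint in $X$ intersects $C_Y$ for a child $Y$ of $X$, then it has an endpoint in $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
There are finitely many clusters, so we may fix $X$. View the drawing through the similarity $z\mapsto(z-o_X)/\epsilon^{d(X)}$, which preserves directions. For each child $Y$, the disk $C_Y$ becomes the disk of radius $2\epsilon$ around $p_Y$. Hence, as $\epsilon\to 0$, each edge of $G_X$ converges to its segment in $\Gamma_X$.

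Edges that are disjoint in $\Gamma_X$ are therefore disjoint for small $\epsilon$, which gives (T2). Suppose that (T1) fails for arbitrarily small $\epsilon$. Along a suitable sequence $\epsilon\to 0$, the offending lines intersect the same set of more than $s_X$ edges, and they converge to a line. That line intersects all these edges in $\Gamma_X$, a contradiction. This proves (a).

For (b), let $e$ be an edge with an endpoint in $X$. There are three cases.
\begin{description}
\item[Case 1.] \emph{Both endpoints of $e$ lie in one child of $X$.} Then $e$ lies in the disk of that child. For small $\epsilon$, the disks of distinct children are disjoint.
\item[Case 2.] \emph{$e$ is an edge of $G_X$.} Its segment in $\Gamma_X$ contains no third dummy vertex. So for small $\epsilon$, the edge avoids the disks of all other children.
\item[Case 3.] \emph{$e$ is an isthmus edge of $X$, with an endpoint in the child $Y'$.} Then $e$ is an edge of $G_{X'}$ for a proper ancestor $X'$ of $X$, and its direction converges to its direction in $\Gamma_{X'}$. The line containing $e$ thus converges to the line through $p_{Y'}$ with that direction. By the choice of rotations, this line contains no other vertex of $\Gamma_X$. So for small $\epsilon$, the edge avoids the disks of all children other than $Y'$.\qedhere
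\end{description}
\end{proof}

\noindent\textbf{Counting the crossings.}
Fix $\epsilon$ as in Claim~\ref{claim:small}. By part (b) and induction from the root, an edge intersects $C_X$ only if it has an endpoint in $X$.

Suppose that $e$ and $f$ cross at a point $z$. Charge this pair to a minimal cluster $X$ with $z\in C_X$. Both edges have an endpoint in $X$. Since crossing edges have no common endpoint, $X$ is not a leaf. Neither edge has both endpoints in a child $Y$ of $X$, as otherwise $z\in C_Y$. So each of $e$ and $f$ is an edge of $G_X$ or an isthmus edge of $X$.

By (T2), at most $s_X^2$ of the pairs charged to $X$ consist of two edges of $G_X$. By (T1), each of the at most $s_X$ isthmus edges crosses at most $s_X$ edges of $G_X$. Finally, there are at most $s_X^2$ pairs of isthmus edges. Thus $X$ is charged at most $3s_X^2$ times.
\end{proof}

\subsection{Tilings of Drawings via Circle Packings}\label{sec:tilings}

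We now construct tilings $\T_0,\T_1,\dots$ such that, roughly speaking, the boundaries of the tiles in $\T_k$ are intersected by $O(2^k)$ edges per unit of length.

\begin{lem}\label{lem:tilings}
Let $G$ be a non-empty multigraph with no isolated vertices, and let $N:=\CR{G}+\SQ{G}$. There are a drawing of $G$, a square $Q_0$ of side $1$ containing its vertices, and balanced tilings $\T_0=\{Q_0\},\T_1,\dots,\T_h$ of $Q_0$, each refining the previous one, with the following properties.
\begin{enumerate}[(a)]
\item No vertex lies on the boundary of a tile, and each tile of $\T_h$ contains at most one vertex.
\item Each tile of $\T_k$ has side at least $2^{-k}$, and
\[\sum_{k=0}^{h}\ \sum_{\substack{W\in\T_k\\ \ell(W)>2^{-k}}}\big(2^k\cdot\ell(W)\big)^2\in O(N).\]
\item Let $\W\subseteq\T_0\cup\dots\cup\T_k$ be a set of tiles that together contain at least two vertices of $G$. If $Z:=\bigcup_{W\in\W}\partial W$ is connected, then at most $52\cdot 2^k\cdot\sum_{W\in\W}\ell(W)$ edges of $G$ intersect $Z$.
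\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Defining the drawing.}
Take a drawing of $G$ with $\CR{G}$ crossings. As usual, we may assume that the edges are polygonal arcs. Around each vertex $v$, choose a small disk $B_v$ that intersects the drawing only in $\deg(v)$ radii. Choose these disks to be pairwise disjoint. Draw $\deg(v)$ circles centred at $v$, the outermost being the boundary of $B_v$. We call them the \emph{rings} of $v$. Let $A_v$ be the open disk bounded by the innermost ring. (The rings play the role of the square meshes that replace vertices in the bisection width bound of Pach, Shahrokhi and Szegedy \cite{PSS}.)

Take the union of the drawing and the rings, and delete the disks $A_v$. Put a vertex at each crossing of $G$ and at each point where an edge intersects a ring. The result is a plane graph, possibly with loops and parallel edges, that has $N$ vertices and maximum degree at most $4$. Subdivide each of its edges twice. This gives a simple plane graph $P$ with $|P|\leq 5N$ and $\Delta(P)\leq 4$. Each edge of $P$ lies either on exactly one ring or on exactly one edge of $G$.

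By Theorem~\ref{thm:koebe}, some homeomorphism of the plane makes the drawing of $P$ packed. Apply it also to the drawing of $G$, the rings, and the sets $A_v$ and $B_v$, keeping their names. This defines the required drawing of $G$. Let $g$ be the density of the packed drawing. After scaling the packing, we may assume that an open disk of radius $1/4$ contains $V(G)$ and the support of $g$. Choose $Q_0$ by Lemma~\ref{lem:square} with $F=V(G)$. Then $g$ vanishes on $\partial Q_0$, and by Lemma~\ref{lem:density}(a),
\begin{equation}\label{eq:energy}
\int_{Q_0}(g^*)^2\in O(N).
\end{equation}

\medskip\noindent\textbf{Defining the tilings.}
We use a balanced version of the Calder\'on--Zygmund stopping rule \cite{CZ}. Let $k\geq 0$. Call a dyadic square \emph{$k$-heavy} if one of its quarters $Q'$ has $\avg{\partial Q'}>2^k$. Working from larger squares to smaller ones, declare a dyadic square $Q$ to be \emph{$k$-split} if
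\begin{enumerate}[(S1)]
\item $\ell(Q)>2^{-k}$,
\item $Q$ is not $k$-heavy, and
\item every dyadic square of side $2\ell(Q)$ that intersects $Q$ is $k$-split.
\end{enumerate}
Condition (S3) is vacuous for $Q_0$. It implies that every dyadic square containing a $k$-split square is $k$-split. Let $\T_k$ be the set of maximal dyadic squares that are not $k$-split. By (S1), this is a tiling of $Q_0$, and $\T_0=\{Q_0\}$. By induction from larger squares to smaller ones, every $k$-split square is $(k+1)$-split. So $\T_{k+1}$ refines $\T_k$.

Each $W\in\T_k$ either equals $Q_0$ or has a $k$-split parent. In both cases,
\begin{equation}\label{eq:tile}
\ell(W)\geq 2^{-k}\qquad\text{and}\qquad\avg{\partial W}\leq 2^k.
\end{equation}

To see that $\T_k$ is balanced, suppose that $W,W'\in\T_k$ touch and $\ell(W')\geq 4\ell(W)$. The parent of $W$ is $k$-split, and it intersects a dyadic square of side $4\ell(W)$ contained in $W'$. By (S3), that square is $k$-split. Hence so is $W'$, a contradiction.

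\medskip\noindent\textbf{Property (a).}
The function $g$ is bounded. So for large $h$ no square is $h$-heavy, and $\T_h$ consists of all dyadic squares of side $2^{-h}$. Choose $h$ so large that, in addition, none of these squares contains two vertices of $G$. No vertex lies on the boundary of a tile, by the choice of $Q_0$.

\medskip\noindent\textbf{Property (b).}
The first assertion is part of \eqref{eq:tile}. Let $W\in\T_k$ with $\ell(W)>2^{-k}$. Since $W$ is not $k$-split, either it is $k$-heavy, or it intersects a dyadic square of twice its side that is not $k$-split. Repeating this argument gives dyadic squares $W=W_0,W_1,\dots,W_i$ such that consecutive squares intersect, the side doubles at each step, and $W_i$ is $k$-heavy.

Let $H$ be the maximal $k$-heavy square containing $W_i$. Since $\ell(W_0)+\dots+\ell(W_{i-1})<\ell(W_i)$, the tile $W$ lies in the square of side $3\ell(H)$ concentric with $H$. The maximal $k$-heavy squares have disjoint interiors, and $g^*>2^k$ on a quarter of each. Therefore
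\[\sum_{\substack{W\in\T_k\\ \ell(W)>2^{-k}}}\ell(W)^2\leq 9\cdot\sum_H\ell(H)^2\leq 36\cdot\area\{x\in Q_0:g^*(x)>2^k\}.\]
Multiply by $4^k$ and sum over $k$. For each point $x$, the sum of $4^k$ over all $k$ with $2^k<g^*(x)$ is at most $\frac43 g^*(x)^2$. So the total is at most $48\int_{Q_0}(g^*)^2$, which is $O(N)$ by \eqref{eq:energy}.

\medskip\noindent\textbf{Property (c).}
Let $W\in\T_j$ with $j\leq k$. By Lemma~\ref{lem:density}(b) and \eqref{eq:tile}, the number of edges of $P$ that intersect $\partial W$ is at most $44+8\cdot 2^j\cdot\ell(W)\leq 52\cdot 2^k\cdot\ell(W)$. It thus suffices to map the edges of $G$ that intersect $Z$ injectively to edges of $P$ that intersect $Z$.

First observe that $Z\not\subseteq B_v$ for every vertex $v$. Indeed, the complement of $B_v$ is connected and unbounded, so $\partial W\subseteq B_v$ implies $W\subseteq B_v$. But $B_v$ contains only one vertex of $G$, while the tiles of $\W$ contain at least two.

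Now let $e$ be an edge of $G$ that intersects $Z$. If it does so at a point outside all the sets $A_v$, then map $e$ to an edge of $P$ that lies on $e$ and contains that point. Otherwise, $Z$ intersects $A_v$ for an endpoint $v$ of $e$, and we assign $e$ to $v$. In this case $Z$ intersects all $\deg(v)$ rings of $v$, because it is connected and not contained in $B_v$. So at least $\deg(v)$ edges of $P$ on these rings intersect $Z$. At most $\deg(v)$ edges of $G$ are assigned to $v$, and we map them injectively to these edges of $P$.
\end{proof}

\subsection{Rectilinear Drawings of the Pieces}\label{sec:pieces}

Fix the drawing and the tilings given by Lemma~\ref{lem:tilings}. The distinct non-empty sets $V(G)\cap W$, where $W\in\T_0\cup\dots\cup\T_h$, form a hierarchy of $G$ when ordered by inclusion.

For a non-leaf cluster $X$, let $k$ be the largest index such that $X=V(G)\cap Q$ for some $Q\in\T_k$. We call $(k,Q)$ the \emph{address} of $X$. By Lemma~\ref{lem:tilings}(a), the tile $Q$ is unique and $k<h$. The children of $X$ are the non-empty sets $V(G)\cap W$ with $W\in\T_{k+1}$ and $W\subseteq Q$.

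\begin{lem}\label{lem:tame}
There is an absolute constant $c_0$ such that every non-leaf cluster $X$ with address $(k,Q)$ is $(c_0\cdot 2^k\cdot\ell(Q))$-tame.
\end{lem}

\begin{proof}
Let $s:=2^k\cdot\ell(Q)$. In this proof, a \emph{cell} is a tile of $\T_{k+1}$ contained in $Q$. The cells form a balanced tiling of $Q$. Place the dummy vertex of each child of $X$ in the interior of the corresponding cell, with all these points in general position. This defines a rectilinear drawing of $G_X$.

For an edge $e$ of $G$, let $\gamma_e$ be its arc in the drawing from Lemma~\ref{lem:tilings}. If $e$ is an edge of $G_X$, let $\overline e$ be its segment in the new drawing. Call an edge $e$ of $G_X$ \emph{outer} if $\gamma_e$ intersects $\partial Q$, and \emph{inner} otherwise. The arc of every isthmus edge of $X$ also intersects $\partial Q$. By Lemma~\ref{lem:tilings}(c) with $\W=\{Q\}$, there are at most $52s$ isthmus edges and outer edges altogether.

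For an inner edge $e$, let $U_e$ be the union of the cells that intersect $\gamma_e$. This set is connected and contains both ends of $\overline e$. Consequently,
\begin{equation}\label{eq:chord}
\text{every line that intersects $\overline e$ also intersects $U_e$.}
\end{equation}

For a segment $\sigma\subseteq Q$, let $\W(\sigma)$ be the set of cells that intersect $\sigma$, and let $Z(\sigma)$ be the union of their boundaries. The union of these cells is connected, and distinct cells intersect only in their boundaries. So $Z(\sigma)$ is connected. If $U_e$ intersects $\sigma$, then $\gamma_e$ intersects some $W\in\W(\sigma)$. The ends of $\gamma_e$ lie in the interiors of different cells, so $\gamma_e$ also intersects $\partial W$. That is,
\begin{equation}\label{eq:boundary}
\text{if $U_e$ intersects $\sigma$, then $\gamma_e$ intersects $Z(\sigma)$.}
\end{equation}

\begin{claim}\label{claim:line}
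Every line $L$ intersects $U_e$ for $O(s)$ inner edges $e$. Moreover,
\[\sum_{e\text{ inner}}\diam(U_e)\in O(s\cdot\ell(Q)).\]
\end{claim}

\begin{proof}
We may assume that $\sigma:=L\cap Q$ is non-empty. Since $\sigma$ reaches $\partial Q$, the set $Z(\sigma)\cup\partial Q$ is connected. Also, $Q$ contains at least two vertices of $G$. So Lemma~\ref{lem:tilings}(c) applies to $\W(\sigma)\cup\{Q\}$, with $k+1$ in place of $k$. By Lemma~\ref{lem:segment}, the sides of these squares add up to $O(\ell(Q))$. The first assertion now follows from \eqref{eq:boundary}.

Project the sets $U_e$ orthogonally onto one side of $Q$. Each projection is an interval. By the first assertion, each point of that side lies in $O(s)$ of these intervals. So their total length is $O(s\cdot\ell(Q))$. The same holds for a perpendicular side of $Q$, and $\diam(U_e)$ is at most the sum of the lengths of the two projections of $U_e$.
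\end{proof}

By \eqref{eq:chord}, Claim~\ref{claim:line} and the bound on the number of outer edges, every line intersects $O(s)$ edges in our drawing of $G_X$. This is the bound needed for (T1). It also shows that each outer edge meets $O(s)$ edges, so $O(s^2)$ meeting pairs involve an outer edge.

It remains to count the pairs of inner edges $e,f$ that meet. Name them so that $\diam(U_e)\leq\diam(U_f)$, and charge the pair to $f$.

Fix $f$ and let $\delta:=\diam(U_f)$. Let $p$ be an end of $\overline f$, and let $L$ be the line containing $\overline f$. Let $\sigma$ be the segment formed by the points of $L\cap Q$ within distance $2\delta$ of $p$. Then $\overline f\subseteq\sigma$ and $|\sigma|\leq 4\delta$.

Suppose that the pair $e,f$ is charged to $f$, and let $z\in\overline e\cap\overline f$. By \eqref{eq:chord}, there is a point $y\in L\cap U_e$. Both $y$ and $z$ lie in the convex hull of $U_e$, so $|y-z|\leq\delta$. Since also $|z-p|\leq\delta$, we have $y\in\sigma$. By \eqref{eq:boundary}, $\gamma_e$ intersects $Z(\sigma)$.

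The set $\W(\sigma)$ includes the two cells that contain the ends of $\overline f$. Each of them contains a vertex of $G$, so Lemma~\ref{lem:tilings}(c) applies to $\W(\sigma)$. Each of them also lies in $U_f$, and hence has side at most $\delta$. By Lemma~\ref{lem:segment}, the sides of the cells in $\W(\sigma)$ add up to $O(\delta)$. Therefore $f$ is charged $O(2^k\cdot\diam(U_f))$ times.

Summing over $f$ with Claim~\ref{claim:line}, we find that $O(2^k\cdot s\cdot\ell(Q))=O(s^2)$ pairs of inner edges meet. This is the bound needed for (T2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sec:proof}

Isolated vertices affect none of the three parameters in the theorem, and the statement is trivial if there are no edges. So assume that $G$ is non-empty and has no isolated vertices. Let $N:=\CR{G}+\SQ{G}$, and note that $|G|\leq N$.

Take the hierarchy of Section~\ref{sec:pieces}, and let $(k_X,Q_X)$ be the address of each non-leaf cluster $X$. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:join},
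\[\RCR{G}\leq 3c_0^2\cdot\sum_X\big(2^{k_X}\cdot\ell(Q_X)\big)^2.\]
There are fewer than $|G|$ non-leaf clusters, since each has at least two children. So those with $\ell(Q_X)=2^{-k_X}$ contribute less than $N$ to the sum. All others have $\ell(Q_X)>2^{-k_X}$. Distinct clusters have distinct addresses, so these contribute $O(N)$ by Lemma~\ref{lem:tilings}(b). Hence $\RCR{G}\in O(N)$. This proves Theorem~\ref{thm:multi}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that $\CR{G}+\SQ{G}$ and $\RCR{G}+\SQ{G}$ agree up to an absolute constant factor for every graph $G$. The same then holds for every parameter between the two crossing numbers, such as those defined by $x$-monotone drawings or by drawings with one bend per edge. We have made no attempt to optimise the constant.

Our result does not decide whether $\RCR{G}\leq f(\Delta(G))\cdot\CR{G}$ holds for all graphs and some function $f$. By Theorem~\ref{thm:main}, a sequence of graphs of bounded degree with $\RCR{G}/\CR{G}\to\infty$ would have to satisfy $\CR{G}\in o(|G|)$. Our method is wasteful on such graphs, because it may create crossings between edges that were uncrossed in the original drawing. A related question is whether
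\[\RCR{G}\in O\Big(\CR{G}+\sqrt{\CR{G}\cdot\SQ{G}}\Big).\]
This would contain both Theorem~\ref{thm:main} and the F\'ary--Wagner theorem.

Finally, the nested disks in Theorem~\ref{thm:join} shrink exponentially with the depth of the hierarchy. It would be interesting to know whether the bound of Theorem~\ref{thm:main} can be attained with the vertices on an integer grid of polynomial size.

\section*{Appendix}

Randomly shifted quadtrees are a standard device in geometric algorithms \cite{Arora}. We need to control a second moment, and for this we also rotate. Comparing a singular average with a smoother one through a square function is the usual way to treat lacunary maximal operators (see \cite{DR}).

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Assume that $D$ is centred at the origin. Let $S:=[-\frac12,\frac12]^2$, and let $R_\theta$ be the rotation by the angle $\theta$. Choose $y\in D$ and $\theta\in[0,2\pi)$ uniformly and independently, and set $Q_0:=y+R_\theta S$. Then $D\subseteq Q_0$. With probability one, no point of $F$ lies on the boundary of a dyadic square.

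Define
\[\Phi:=\sum_{Q\text{ dyadic}}\ell(Q)^2\cdot\big(\avg{\partial Q}-\avg{Q}\big)^2,\]
and let $Mg(x)$ be the supremum of $\avg{Q}$ over the dyadic squares $Q$ containing $x$. For every $x\in Q_0$,
\[g^*(x)\leq Mg(x)+\Big(\sum_{Q\ni x}\big(\avg{\partial Q}-\avg{Q}\big)^2\Big)^{1/2}.\]
The dyadic maximal inequality, which is a case of Doob's inequality \cite{Doob}, states that $\int_{Q_0}(Mg)^2\leq 4\int g^2$. Hence $\int_{Q_0}(g^*)^2\leq 8\int g^2+2\Phi$. It therefore suffices to prove that $\mathbb{E}\,\Phi\in O(\int g^2)$.

\medskip\noindent\textbf{Averaging over translations.}
Let $\kappa$ be the uniform probability measure on $\partial S$ minus the uniform probability measure on $S$. Let $\kappa_{j,\theta}$ be the image of $\kappa$ under the map $2^{-j}R_\theta$. These signed measures are symmetric about the origin. So a dyadic square $Q$ with side $2^{-j}$ and centre $x$ satisfies
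\[\avg{\partial Q}-\avg{Q}=(g*\kappa_{j,\theta})(x).\]

Fix $\theta$ and $j\geq 0$. The centres of the dyadic squares of side $2^{-j}$ are the points $y+z$, where $z$ ranges over a subset of a square grid of spacing $2^{-j}$ that does not depend on $y$. A disk of radius $1/4$ contains at most $(2^{j-1}+1)^2\leq\frac94\cdot 4^j$ such points $z$. Since $D$ has area $\pi/16$, the expected contribution of these squares to $\Phi$, over the choice of $y$, is
\[\frac{16}{\pi}\cdot 4^{-j}\cdot\sum_z\int_{z+D}(g*\kappa_{j,\theta})^2\leq 12\int(g*\kappa_{j,\theta})^2.\]
Use the Fourier transform $\widehat\kappa(\xi):=\int e^{-2\pi i x\cdot\xi}\,d\kappa(x)$, and let $m(t)$ be the average of $|\widehat\kappa|^2$ over the circle $|\xi|=t$. Apply Plancherel's theorem, average over $\theta$, and sum over $j$. This gives
\begin{equation}\label{eq:plancherel}
\mathbb{E}\,\Phi\leq 12\int|\widehat g(\xi)|^2\cdot\sum_{j\geq 0}m(2^{-j}|\xi|)\,d\xi.
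\end{equation}

\medskip\noindent\textbf{Averaging over rotations.}
The measure $\kappa$ has total mass $0$ and total variation $2$, and it is supported in the unit disk. Thus $|\widehat\kappa(\xi)|\leq 4\pi|\xi|$, and so $m(t)\in O(t^2)$.

Next, let $u(a):=\min\{1,1/|a|\}$. The Fourier transform of the uniform probability measure on $S$, or on a horizontal side of $S$, has modulus at most $|\sin(\pi\xi_1)/(\pi\xi_1)|\leq u(\xi_1)$. For a vertical side, the bound is $u(\xi_2)$. Hence $|\widehat\kappa(\xi)|\leq 2u(\xi_1)+2u(\xi_2)$. On the circle $|\xi|=t$, each of $u(\xi_1)^2$ and $u(\xi_2)^2$ has average
\[\frac2\pi\int_0^{\pi/2}u(t\sin\varphi)^2\,d\varphi\leq\frac2\pi\int_0^{\pi/2}u\Big(\frac{2t\varphi}{\pi}\Big)^2d\varphi\leq\frac1t\int_0^\infty u(a)^2\,da=\frac2t.\]
Therefore $m(t)\in O(\min\{t^2,1/t\})$. The sum over $j$ in \eqref{eq:plancherel} is thus dominated by two geometric series, and is bounded by an absolute constant. A second application of Plancherel's theorem gives $\mathbb{E}\,\Phi\in O(\int g^2)$.
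\end{proof}

\end{document}
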